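# Sharper lower bounds for Genocchi-, Bernoulli- and Euler-irregular primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Kim, Moree and Sha proved that at least $(1-\frac32A-\epsilon)x/\log x$ primes up to $x$ are Genocchi-irregular, where $A$ is Artin's constant, with an analogue in arithmetic progressions. Using only published results, we replace $\epsilon$ by $O((\log x\log\log x)^{-1/2})$. This settles a problem posed in their paper and improves A. I. Vinogradov's 1971 upper bound in Artin's primitive root problem. Using a recent zero-free half-plane for Dedekind zeta functions, we obtain the error term $O(x^{23/24})$ and uniformity for moduli up to $x^{1/8-\epsilon}$. Finally, we prove by an elementary argument that at least $(1+o(1))\log x\log\log\log x/(\log\log x)^2$ primes up to $x$ are irregular in Kummer's sense, and likewise for Euler numbers. The previous bound was $(1+o(1))\log\log x/\log\log\log x$.

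## 1. Introduction

Let $B_n$ and $E_n$ be the Bernoulli and Euler numbers, and let $G_n=2(1-2^n)B_n$ be the Genocchi numbers. An odd prime $p$ is *B-irregular* if it divides the numerator of one of $B_2,B_4,\dots,B_{p-3}$. The *E-irregular* and *G-irregular* primes are defined in the same way. Their counting functions are $\mathcal P_B(x)$, $\mathcal P_E(x)$ and $\mathcal P_G(x)$. We write $\mathcal P_G(x;d,a)$ for the number of G-irregular $p\le x$ with $p\equiv a\pmod d$.

Throughout, $(a,d)=1$, $x\ge3$, the letters $p,q$ denote primes, and $\tau$ is the divisor function. Put $A=\prod_q\bigl(1-\frac1{q(q-1)}\bigr)$ and
$$
\delta(d,a)=\prod_q(1-w(q)),\qquad
w(q)=\begin{cases}
\varphi((d,8))/4 & q=2,\ a\equiv1 \bmod (d,8),\\
1/(q(q-1)) & q>2,\ q\nmid d,\\
1/q & q>2,\ q\mid(d,a-1),\\
0&\text{otherwise.}
\end{cases}
$$
This is the constant of [HKMS, Proposition 1.12], written as an Euler product. In particular $\delta(1,1)=3A/2$.

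For an integer $g\notin\{0,\pm1\}$ and $p\nmid g$, let $i_g(p)=(p-1)/\operatorname{ord}_p(g)$. For $t\ge1$ put
$$
N_{g,t}(x;d,a)=\#\{p\le x:\ p\nmid g,\ p\equiv a \bmod d,\ i_g(p)=t\}.
$$
Let $\Delta(g,t,d,a)$ be the conjectural (Hooley–Lenstra) density of these primes, recalled in (5) below.

### 1.1 Previous results

**G-irregular primes.** The main theorem of Hu, Kim, Moree and Sha [HKMS, Theorems 1.10 and 1.13] says that, for fixed $a,d,\epsilon>0$ and large $x$,
$$
\mathcal P_G(x;d,a)>\frac{1-\delta(d,a)-\epsilon}{\varphi(d)}\,\frac{x}{\log x}. \tag{1}
$$
Under the Generalized Riemann Hypothesis (GRH) they replace $\epsilon$ by $O_d(\log\log x/\log x)$. Moree and Sgobba [MS] extended (1), with the same $\epsilon$, to $\ell$-Genocchi numbers. See [BMPS] for a recent connection with coding theory.

**Primitive roots.** Vinogradov [V] proved, for $t=d=1$, that
$$
N_{g,t}(x;d,a)\le \Delta(g,t,d,a)\frac{x}{\log x}+O\Big(\frac{x(\log\log x)^2}{(\log x)^{5/4}}\Big); \tag{2}
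$$
see also the survey [M]. Proving (2) for general $t,d,a$, and thereby improving (1), is the problem posed in [HKMS, §5]. In the opposite direction, the recent preprint [OA] proves $N_{g,1}(x;1,1)\gg_g x/(\log x)^2$ for non-square $g$.

**B- and E-irregular primes.** Luca, Pizarro-Madariaga and Pomerance [LPP] proved
$$
\mathcal P_B(x),\ \mathcal P_E(x)\ \ge(1+o(1))\frac{\log\log x}{\log\log\log x}. \tag{3}
$$
Under unproved hypotheses in Diophantine approximation they obtained $\gg\log x/(\log\log x)^2$.

I know of no earlier improvement of (1), (2) or (3).

**Zero-free half-planes.** Call $\theta\in[\frac12,1)$ *admissible* if no field $\mathbb Q(\zeta_m,\zeta_d,g^{1/m})$ has a Dedekind zeta function vanishing somewhere in $\Re s>\theta$. GRH implies that $\frac12$ is admissible.

By [OA, Theorem 1.2], finite-order Hecke $L$-functions of cyclotomic fields containing $\zeta_{12}$ have no zero with $\Re s>1-10^{-6}$. This makes $1-10^{-6}$ admissible, because $\mathbb Q(\zeta_{12md},g^{1/m})$ is abelian over both $\mathbb Q(\zeta_{12md})$ and $\mathbb Q(\zeta_m,\zeta_d,g^{1/m})$. Building on work of OpenAI, Cureton–Thorner and Xu–Sang, Liu [L, Main theorem] shows that $\zeta_K(s)\ne0$ for $\Re s>0.874887$ and every number field $K$. Hence $7/8$ is admissible.

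### 1.2 New results

Put
$$
\mathcal E_0(x)=\frac{x}{(\log x)^{3/2}(\log\log x)^{1/2}},\qquad
\mathcal E_\theta(x,d)=\Big(\frac{\tau(d)}{\varphi(d)}\Big)^{2/3}x^{(2+\theta)/3}.
$$

**Theorem 1.** (a) *Unconditionally,*
$$
\mathcal P_G(x;d,a)\ge\frac{1-\delta(d,a)}{\varphi(d)}\operatorname{Li}(x)-O_d(\mathcal E_0(x)).
$$
(b) *If $\theta$ is admissible and $d\le x^{1-\theta}/(\log x)^2$, the same inequality holds with error term $O(\mathcal E_\theta(x,d))$ and an absolute implied constant.*

Theorem 1 is deduced from the next result. Part (a) proves (2) for all $t,d,a$ with a smaller error term, and it improves (2) already for $t=d=1$.

**Theorem 2.** (a) *Unconditionally,*
$$
N_{g,t}(x;d,a)\le\Delta(g,t,d,a)\operatorname{Li}(x)+O_{g,t,d}(\mathcal E_0(x)).
$$
(b) *If $\theta$ is admissible and $d\le x^{1-\theta}/(\log x)^2$, the same inequality holds with error term $O_{g,t}(\mathcal E_\theta(x,d))$.*

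Inserting Liu's theorem gives, without GRH, more than [HKMS] obtained with GRH.

**Corollary 3.**

1. *We have $\mathcal P_G(x)\ge(1-\frac32A)\operatorname{Li}(x)-O(x^{23/24})$, and the same error term holds in every fixed progression.*
2. *Inequality (1) holds with $\epsilon=0$ for all large $x$.*
3. *For fixed $\epsilon>0$, uniformly for $d\le x^{1/8-\epsilon}$,*
$$\mathcal P_G(x;d,a)\ge(1-o(1))\frac{1-\delta(d,a)}{\varphi(d)}\operatorname{Li}(x).$$
*In particular, the least G-irregular prime $p\equiv a\pmod d$ is $O_\epsilon(d^{8+\epsilon})$.*

Any smaller admissible $\theta$ improves these exponents. Under GRH, $23/24$ becomes $5/6$.

A prime can be G-irregular because of the factor $1-2^n$ or because of the factor $B_n$. Theorem 1 exploits the first factor. For the second we improve (3) exponentially, and also go past the conditional bound of [LPP].

**Theorem 4.** *Let $\mathcal P$ be $\mathcal P_B$ or $\mathcal P_E$. Unconditionally,*
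$$
\mathcal P(x)\ge(1+o(1))\frac{\log x\,\log\log\log x}{(\log\log x)^2}\quad(x\to\infty),
\qquad\text{and}\qquad
\limsup_{x\to\infty}\frac{\mathcal P(x)}{\log x/\log\log x}>0 .
$$

**Scope.** The papers [OA] and [L] are recent preprints whose proofs I have not checked. Only Corollary 3 depends on them. The leading constant $1-\frac32A$ is not improved here. By [HKMS, Theorem 1.8 and Proposition 1.12], a larger constant would either disprove GRH or show that the B-irregular primes have positive lower density.

**Methods.** As in Hooley [H], we sieve the index $i_g(p)$. We use Rosser–Iwaniec weights [FI, Ch. 11], together with the Chebotarev theorem of Thorner and Zaman [TZ] applied over a cyclotomic subfield. Theorem 4 starts, like [LP] and [LPP], from the closeness of $\zeta(2k)$ to $1$. The new step is to remove the first terms of the Dirichlet series of $\log\zeta(2k)$ with a difference operator and then count $S$-units. This proof, in §7, is independent of §§2–6.

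## 2. Kummer fields

For a number field $E$, let $n_E$ be its degree and $D_E$ the absolute value of its discriminant. Given $g,d,a$, put
$$
K_m=\mathbb Q(\zeta_m,g^{1/m}),\qquad L_m=K_m(\zeta_d),\qquad M=|g|m^2d,
$$
$$
\pi_m(x)=\#\{p\le x:\ p\nmid g,\ p\equiv a \bmod d,\ m\mid i_g(p)\}.
$$
The different of $\mathbb Q(\zeta_m,\zeta_d)$ divides $md$. The different of $L_m$ over this field divides $m(g^{1/m})^{m-1}$, hence divides $mg$. So only primes dividing $M$ ramify in $L_m$, and
$$
D_{L_m}\le M^{n_{L_m}}. \tag{4}
$$

There is at most one $\sigma_m\in\operatorname{Gal}(L_m/\mathbb Q)$ which is trivial on $K_m$ and sends $\zeta_d$ to $\zeta_d^a$. If it exists, it is central, since its conjugates have the same two properties. Put $\rho(m)=1/n_{L_m}$ if $\sigma_m$ exists, and $\rho(m)=0$ otherwise. As in [HKMS, Theorem 3.1],
$$
\Delta(g,t,d,a)=\sum_{n\ge1}\mu(n)\rho(nt). \tag{5}
$$

A prime $p\nmid gm$ satisfies $m\mid i_g(p)$ exactly when it splits completely in $K_m$. Therefore $\pi_m(x)$ counts exactly the primes $p\le x$, $p\nmid M$, with Frobenius element $\sigma_m$. If $\sigma_m$ does not exist, then $\pi_m(x)=\rho(m)=0$.

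By [W, Proposition 4.1], $n_{K_r}\gg_g r\varphi(r)$ for all $r$. Take $r=[m,d]$, the least common multiple. Then $L_m\subseteq K_r$ and $[K_r:L_m]\le r/m$, so
$$
\rho(m)\ll_g\frac1{m\,\varphi([m,d])}. \tag{6}
$$

We shall also use two standard consequences of $\sum_{k\le z}k/\varphi(k)\ll z$:
$$
\sum_{k>z}\frac1{k\varphi(k)}\ll\frac1z\quad(z>0),\qquad
\sum_{k\le z}\frac{\log 2k}{\varphi(k)}\ll(\log z)^2\quad(z\ge2). \tag{7}
$$

## 3. The sieve

For $y\ge1$, let $\mathcal S(y)$ be the set of squarefree $n=q_1\cdots q_r$, with $q_1>\dots>q_r$, such that
$$
q_1\cdots q_{j-1}q_j^2\le y\quad\text{for every odd }j\le r .
$$
In particular $1\in\mathcal S(y)$.

**Lemma 5.**

1. *Every $n\in\mathcal S(y)$ satisfies $n\le y$.*
2. *The sum $\sum_{n\mid i,\ n\in\mathcal S(y)}\mu(n)$ equals $1$ for $i=1$ and is nonnegative for $i>1$.*
3. *A squarefree $n\notin\mathcal S(y)$ either has a prime factor exceeding $y^{1/2}$ or satisfies $n>y^{3/4}$.*

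*Proof.* (1) For $n>1$, use the condition with $j=r$ if $r$ is odd, and with $j=r-1$ if $r$ is even.

(2) Let $q$ be the least prime factor of $i>1$. Group the squarefree divisors of $i$ into pairs $n,nq$ with $q\nmid n$. If $\mu(n)=-1$, the conditions for $n$ and $nq$ are identical, so the pair contributes $0$. If $\mu(n)=1$, then $nq\in\mathcal S(y)$ implies $n\in\mathcal S(y)$, so the pair contributes $0$ or $1$.

(3) If the condition fails at $j=1$, then $q_1>y^{1/2}$. If it fails at some $j\ge3$, then $q_j\le n^{1/3}$, and so $y<nq_j\le n^{4/3}$. ∎

**Lemma 6.** *For $y\ge1$,*
$$
N_{g,t}(x;d,a)\le\bigl(\Delta(g,t,d,a)+T(y)\bigr)\operatorname{Li}(x)+\sum_{n\le y}\bigl|\pi_{nt}(x)-\rho(nt)\operatorname{Li}(x)\bigr|,
$$
*where $T(y)=\sum_{n\notin\mathcal S(y)}\mu(n)^2\rho(nt)$ satisfies both*
$$
T(y)\ll_g\frac{\tau(d)}{\varphi(d)\sqrt y}\qquad\text{and}\qquad T(y)\ll_{g,d}\frac1{\sqrt y\,\log 2y}.
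$$

*Proof.* Apply Lemma 5(2) to $i=i_g(p)/t$ for each prime counted by $\pi_t(x)$. This gives
$$
N_{g,t}(x;d,a)\le\sum_{n\in\mathcal S(y)}\mu(n)\pi_{nt}(x).
$$
The stated inequality now follows from (5) and Lemma 5(1).

Write a squarefree $n$ as $ek$ with $e\mid d$ and $(k,d)=1$. By (6), $\rho(nt)\ll_g1/(\varphi(d)\,e\,k\varphi(k))$. Every $n$ contributing to $T(y)$ exceeds $\sqrt y$, by Lemma 5(3). Hence, by (7),
$$
T(y)\ll_g\frac1{\varphi(d)}\sum_{e\mid d}\frac1e\sum_{k>\sqrt y/e}\frac1{k\varphi(k)}\ll\frac{\tau(d)}{\varphi(d)\sqrt y}.
$$
Also $\rho(nt)\ll_g1/(n\varphi(n))$. So Lemma 5(3), (7) and Chebyshev's bound give
$$
T(y)\ll_g\sum_{q>\sqrt y}\frac1{q(q-1)}\sum_{k\ge1}\frac1{k\varphi(k)}+\sum_{n>y^{3/4}}\frac1{n\varphi(n)}\ll\frac1{\sqrt y\,\log2y}.\qquad∎
$$

## 4. Proof of Theorem 2(a)

We use two published results.

**Thorner–Zaman** [TZ, Theorems 1.4 and 3.1]. Let $L\ne\mathbb Q$ be Galois over $\mathbb Q$ with group $G$. Let $C$ be a conjugacy class, and let $H$ be an abelian subgroup meeting $C$, with fixed field $F$. Put
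$$Q=D_F\,n_F^{n_F}\max_{\chi\in\widehat H}\mathrm N\mathfrak f_\chi,$$
where $\mathfrak f_\chi$ is the conductor of $\chi$. There are absolute constants $c_1,c_2,c_3>0$ with the following properties. For $x\ge Q^{c_1}$, the number of unramified $p\le x$ with Frobenius class $C$ is
$$
\frac{|C|}{|G|}\bigl(\operatorname{Li}(x)-\theta_1\operatorname{Li}(x^{\beta_1})\bigr)\Bigl(1+O\bigl(e^{-c_2\log x/\log Q}+e^{-\sqrt{c_2\log x/n_F}}\bigr)\Bigr). \tag{8}
$$
Here $\beta_1\in(\frac12,1)$ is a possible exceptional zero of $\zeta_L$, $|\theta_1|\le1$, and the term is omitted if there is no such zero. Moreover, a real zero of $\zeta_L$ exceeding $1-c_3/\log(3^{n_F}Q)$ is simple.

**Stark** [S, Theorem 3]. If $L/\mathbb Q$ is Galois, a simple zero of $\zeta_L$ in $(0,1)$ is a zero of the zeta function of a quadratic subfield of $L$.

**Lemma 7.** *There is $c=c(g,d)>0$ such that, if $m\log2m\le c\log x$, then*
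$$
\pi_m(x)-\rho(m)\operatorname{Li}(x)\ll_{g,d}\frac{\log2m}{\varphi(m)}\,\frac{x}{(\log x)^2}.
$$

*Proof.* All constants may depend on $g$ and $d$. We may assume that $\sigma_m$ exists and, by the prime number theorem, that $L=L_m\ne\mathbb Q$. Take $C=\{\sigma_m\}$, $F=\mathbb Q(\zeta_m)$ and $H=\operatorname{Gal}(L/F)$. Then $\sigma_m\in H$. The group $H$ is abelian, because $L$ is the compositum of the abelian extensions $F(g^{1/m})$ and $F(\zeta_d)$ of $F$.

*Conductors.* For $\chi,\xi\in\widehat H$ we have $\mathfrak f_\chi\mid\mathfrak f_\xi\,\mathfrak f_{\chi\bar\xi}$. Multiply over all $\xi$ and use the conductor–discriminant formula $\prod_\xi D_F\mathrm N\mathfrak f_\xi=D_L$. This gives $(D_F\mathrm N\mathfrak f_\chi)^{|H|}\le D_L^2$. By (4), $D_F\mathrm N\mathfrak f_\chi\le M^{2n_F}$. Since $n_F\le m$,
$$
\log(3^{n_F}Q)\ll m\log2m. \tag{9}
$$
In particular (8) applies if $c$ is small enough.

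*The exceptional zero.* We claim that
$$
1-\beta_1\gg\frac1{m\log2m}. \tag{10}
$$
If $1-\beta_1\ge c_3/\log(3^{n_F}Q)$, this follows from (9). Otherwise $\beta_1$ is a simple zero of $\zeta_L$. By Stark's theorem it is then a zero of the Dirichlet $L$-function of a quadratic subfield. That field is ramified only at primes dividing $gmd$, so its conductor $f$ is at most $4|g|md$. The classical bound $1-\beta_1\gg f^{-1/2}(\log f)^{-2}$ [D, Ch. 14] proves (10).

*Conclusion.* Put $u=\log x/(m\log2m)$. By (9) and (10), both exponentials in (8) are $O(1/u)$, and so is $\operatorname{Li}(x^{\beta_1})/\operatorname{Li}(x)\ll x^{\beta_1-1}$. There are $O(\log2m)$ primes dividing $M$. Therefore
$$
\pi_m(x)-\rho(m)\operatorname{Li}(x)\ll\frac{\rho(m)\operatorname{Li}(x)}u+\log2m .
$$
The lemma follows from (6) and $m\ll\log x$. ∎

To prove Theorem 2(a), we may assume that $x$ is large. Take $y=c'\log x/\log\log x$, with $c'=c'(g,t,d)>0$ so small that Lemma 7 applies to every $m\le ty$. In Lemma 6,
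$$
T(y)\operatorname{Li}(x)\ll\frac{x}{\sqrt y\,\log y\,\log x}\ll\mathcal E_0(x).
$$
By Lemma 7 and (7), the sum over $n\le y$ is
$$
\ll\frac{x}{(\log x)^2}\sum_{n\le y}\frac{\log2n}{\varphi(n)}\ll\frac{x(\log\log x)^2}{(\log x)^2}\ll\mathcal E_0(x).\qquad∎
$$

## 5. Proof of Theorem 2(b)

The next lemma is of a standard kind. See [LO] for $\theta=\frac12$, and [FSW] for a Chebotarev theorem under a general zero-free half-plane. We include a proof to make the uniformity clear.

**Lemma 8.** *If $\theta$ is admissible, then $\pi_m(x)=\rho(m)\operatorname{Li}(x)+O(x^\theta\log(Mx))$, with an absolute implied constant.*

*Proof.* In this proof we allow $x\ge2$. Assume that $\sigma_m$ exists, and put $K=K_m$, $L=L_m$, $H=\operatorname{Gal}(L/K)$. View each $\chi\in\widehat H$ as a primitive Hecke character of $K$. Since $\zeta_L=\prod_\chi L(s,\chi)$, no $L(s,\chi)$ vanishes in $\Re s>\theta$. Put
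$$
\psi(x,\chi)=\sum_{\mathrm N\mathfrak n\le x}\Lambda_K(\mathfrak n)\chi(\mathfrak n),\qquad
\mathcal L_\chi(v)=\log(D_K\mathrm N\mathfrak f_\chi)+n_K\log(|v|+3).
$$
The number of nontrivial zeros with ordinate in $[v-1,v+1]$ is $O(\mathcal L_\chi(v))$, and $(L'/L)(-\frac12+iv,\chi)\ll\mathcal L_\chi(v)$; see [LO] or [TZ, §2.3]. We also have
$$
\sum_{\mathrm N\mathfrak n=k}\Lambda_K(\mathfrak n)\le n_K\Lambda(k). \tag{11}
$$

Consider the entire function
$$
W(s)=\frac{(x+1)^{s+1}-x^{s+1}-2^{s+1}+1}{s(s+1)}=\int_0^1\!\int_{1+u}^{x+u}v^{s-1}\,dv\,du .
$$
Since $\psi(u,\chi)=0$ for $u<2$, Mellin inversion gives
$$
\int_x^{x+1}\psi(u,\chi)\,du=\frac1{2\pi i}\int_{(2)}-\frac{L'}{L}(s,\chi)W(s)\,ds .
$$
By (11), the left side is $\psi(x,\chi)+O(n_K\log x)$.

Move the contour to $\Re s=-\frac12$. On that line $W(s)\ll x^{1/2}|s|^{-2}$, so the new integral is $O(x^{1/2}\mathcal L_\chi(x))$. If $\chi=1$, the pole at $s=1$ contributes $W(1)=x-1$. For $0\le\Re s\le\theta$ we have
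$$
W(s)\ll\min\bigl(x^\theta\log x,\ x^\theta|s|^{-1},\ x^2|s|^{-2}\bigr).
$$
Use these three bounds for $|\Im s|\le1$, for $1<|\Im s|\le x^2$, and for $|\Im s|>x^2$ respectively. The nontrivial zeros, together with the possible zero of order at most $n_K$ at $s=0$, then contribute $O(x^\theta\mathcal L_\chi(x)\log x)$. Hence
$$
\psi(x,\chi)=\mathbf 1_{\chi=1}\,x+O(x^\theta\mathcal L_\chi(x)\log x).
$$

Multiply by $\bar\chi(\sigma_m)/n_L$ and sum over $\chi$. By the conductor–discriminant formula and (4), $\sum_\chi\mathcal L_\chi(x)\ll n_L\log(Mx)$.

On the left side, the ideals whose norm is a proper prime power or a prime divisor of $M$ contribute $O(\sqrt x+\log M)$, by (11). A prime $p\nmid M$ is the norm of an ideal only if it splits completely in $K$. In that case there are $n_K$ such ideals, each with Frobenius element $\zeta_d\mapsto\zeta_d^p$ in $H$. Orthogonality of characters therefore gives
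$$
\sum_{p\text{ counted by }\pi_m(x)}\log p=\rho(m)x+O\bigl(x^\theta\log x\,\log(Mx)\bigr).
$$
Partial summation completes the proof. ∎

To prove Theorem 2(b), take
$$
y=\Big(\frac{\tau(d)\,x^{1-\theta}}{\varphi(d)(\log x)^2}\Big)^{2/3}.
$$
The hypothesis on $d$ gives $1\le y\ll x$. Thus $\log(Mx)\ll_{g,t}\log x$ for all $m\le ty$. By Lemmas 6 and 8,
$$
N_{g,t}(x;d,a)\le\Delta(g,t,d,a)\operatorname{Li}(x)+O_{g,t}\Big(\frac{\tau(d)\,x}{\varphi(d)\sqrt y\,\log x}+y\,x^\theta\log x\Big).
$$
Both terms in the error equal $\mathcal E_\theta(x,d)(\log x)^{-1/3}$. ∎

Since $y\ge1$, this also shows that
$$
x^\theta\log x\le\mathcal E_\theta(x,d)\qquad\text{for } d\le x^{1-\theta}/(\log x)^2. \tag{12}
$$

## 6. Proofs of Theorem 1 and Corollary 3

Take $g=4$ and $t=2$. For odd $p$ the index $i_4(p)$ is even. If $i_4(p)\neq2$, then $k=\operatorname{ord}_p(4)$ satisfies $2k\le p-3$. By the von Staudt–Clausen theorem $B_{2k}$ is then $p$-integral, so $p$ divides $G_{2k}=2(1-4^k)B_{2k}$. Thus, as in [HKMS],
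$$
\mathcal P_G(x;d,a)\ge\pi_1(x)-N_{4,2}(x;d,a).
$$
Estimate $\pi_1(x)$ by Lemma 7 for part (a), and by Lemma 8 and (12) for part (b), noting that $\rho(1)=1/\varphi(d)$. Theorem 1 then follows from Theorem 2 once we check that
$$
\varphi(d)\,\Delta(4,2,d,a)=\delta(d,a). \tag{13}
$$

Let $n$ be squarefree with odd part $k$. Put $e=1$ if $n$ is odd and $e=8$ if $n$ is even. Since $\mathbb Q(i,\sqrt2)=\mathbb Q(\zeta_8)$, we have $K_{2n}=\mathbb Q(\zeta_{ek},2^{1/k})$.

For odd $q$, a root of $X^q-2$ generates a non-normal field, so it lies in no cyclotomic field. By Capelli's theorem, $X^k-2$ is therefore irreducible over every cyclotomic field. It follows that $n_{L_{2n}}=k\varphi([ek,d])$, and that $\sigma_{2n}$ exists exactly when $a\equiv1\bmod(ek,d)$. Hence
$$
\varphi(d)\rho(2n)=\frac{\varphi((ek,d))}{k\,\varphi(ek)}\,\mathbf 1_{a\equiv1\bmod(ek,d)}=\prod_{q\mid n}w(q).
$$
Inserting this in (5) proves (13), and with it Theorem 1. ∎

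For Corollary 3, take $\theta=7/8$ in Theorem 1(b). Part 1 is immediate. The least odd prime $q\nmid d$ is $O(\log2d)$, so
$$
1-\delta(d,a)\ge w(q)\gg(\log2d)^{-2}.
$$
Part 2 follows because $\operatorname{Li}(x)-x/\log x\sim x/(\log x)^2$. In part 3, the ratio of the error term to the main term is
$$
\ll\tau(d)^{2/3}d^{1/3}x^{-1/24}(\log x)^3\ll_\epsilon x^{-\epsilon/4}.\qquad∎
$$

Taking $g=\ell^2$ and $t=2$ gives the same error terms for the $\ell$-Genocchi irregular primes of [MS], with constants depending on $\ell$. The main term is then $\bigl(1/\varphi(d)-\Delta(\ell^2,2,d,a)\bigr)\operatorname{Li}(x)$.

## 7. Proof of Theorem 4

We treat both cases together, and "irregular" means B-irregular or E-irregular accordingly. For $k\ge1$ put
$$
r_k=\frac{|B_{2k}|}{(2k)!}=\frac{2\zeta(2k)}{(2\pi)^{2k}}
\qquad\text{or}\qquad
r_k=\frac{|E_{2k}|}{(2k)!}=2\Big(\frac2\pi\Big)^{2k+1}L(2k+1,\chi_{-4}).
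$$
In both cases $r_k$ is rational and $0<r_k<1$. The Euler products give
$$
\log r_k=\alpha+\beta k+\sum_{n\ge2}c(n)\,n^{-2k}, \tag{14}
$$
where $\alpha,\beta$ are constants, and $c(n)=\Lambda(n)/\log n$ or $c(n)=\chi_{-4}(n)\Lambda(n)/(n\log n)$. We only need that $|c(n)|\le1$ for all $n$, and $|c(\ell)|\ge1/\ell$ for every odd prime $\ell$.

For an integer $J\ge1$, put
$$
Y_J=(2J)!\,4^{2J+1},\qquad S_J=\{p:\ v_p(r_k)\ne0\text{ for some }k\le J\}.
$$
Then $\log Y_J\sim2J\log J$. For $k\le J$, the denominator of $r_k$ divides $(2J)!\prod_{p\le2J+1}p$. This follows from the von Staudt–Clausen theorem, or from the integrality of the Euler numbers. Since $r_k<1$, both the numerator and the denominator of $r_k$ are at most $Y_J$.

If $p\in S_J$ and $p>2J+1$, then $p$ divides the numerator of $B_{2k}$ (or divides $E_{2k}$) for some $k$ with $2k\le p-3$. Hence
$$
\text{every } p\in S_J\text{ with }p>2J+1\text{ is irregular and at most }Y_J. \tag{15}
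$$

The key step is the following inequality, which forces $S_J$ to be large.

**Proposition 9.** *Let $\ell$ be an odd prime, let $J\ge2\ell^3$, and put $V=\ell^{2\ell+2}\log Y_J$. Then*
$$
(J-2\ell^3)\log\frac{\ell^2}2\ \le\ J+\sum_{p\in S_J}\log\Big(1+\frac{2V}{\log p}\Big).
$$

*Proof.* **Step 1: rationals very close to 1.** Let
$$
f(X)=(1-X)^2\prod_{n=2}^{\ell-1}(1-n^2X)=\sum_{i=0}^{\ell}f_iX^i,\qquad R_k=\prod_{i=0}^{\ell}r_{k+i}^{\,f_i}\in\mathbb Q_{>0}.
$$
The $f_i$ are integers with $\sum_i|f_i|\le\ell^{2\ell}$. We have $f(1)=f'(1)=0$, and $f(n^{-2})=0$ for $2\le n<\ell$. So (14) gives
$$
\log R_k=\sum_{n\ge\ell}c(n)f(n^{-2})\,n^{-2k}.
$$
For $n\ge\ell$ we have $0<f(n^{-2})\le1$. Each of the $\ell$ linear factors of $f$ is at least $1/\ell$ at $X=\ell^{-2}$. Hence $\gamma=c(\ell)f(\ell^{-2})$ satisfies $|\gamma|\ge\ell^{-\ell-1}$.

For $k\ge\ell^3$ we have $(2k-2)/(\ell+1)\ge2\ell(\ell-1)\ge(\ell+3)\log\ell$. Therefore
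$$
\sum_{n>\ell}\Big(\frac\ell n\Big)^{2k}\le\Big(\frac{\ell}{\ell+1}\Big)^{2k-2}\sum_{n>\ell}\frac{\ell^2}{n^2}\le\ell\,e^{-(2k-2)/(\ell+1)}\le\ell^{-\ell-2}\le\frac{|\gamma|}3 .
$$
It follows that
$$
\tfrac23|\gamma|\,\ell^{-2k}\le|\log R_k|\le\tfrac43|\gamma|\,\ell^{-2k}\qquad(k\ge\ell^3). \tag{16}
$$

**Step 2: many distinct products.** Put $h=(\ell^2-1)/2$, and consider the products
$$
R=\prod_{\ell^3\le k\le J-\ell}R_k^{a_k},\qquad a_k\in\{0,1,\dots,h\}.
$$
These are pairwise distinct. Indeed, let $(b_k)$ be the difference of two distinct exponent vectors, and let $j$ be the least index with $b_j\ne0$. The sum below is finite, so (16) gives the strict inequality
$$
\Big|\sum_{k>j}b_k\log R_k\Big|<\frac43|\gamma|\,\frac{h\,\ell^{-2j}}{\ell^2-1}=\frac23|\gamma|\,\ell^{-2j}\le|b_j\log R_j| .
$$
Thus $\sum_kb_k\log R_k\ne0$. The set $\mathcal R$ of these products therefore satisfies
$$
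|\mathcal R|\ge(\ell^2/2)^{J-2\ell^3}. \tag{17}
$$

**Step 3: counting.** For $r\in\mathbb Q_{>0}$ put $\|r\|=\sum_p|v_p(r)|\log p$. Then $\|r_k\|\le2\log Y_J$ for $k\le J$. Every $R\in\mathcal R$ involves only primes of $S_J$, and
$$
\|R\|\le J\cdot h\cdot\ell^{2\ell}\cdot2\log Y_J\le JV .
$$
By unique factorization (Rankin's trick),
$$
|\mathcal R|\le\sum_{R\in\mathcal R}e^{J-\|R\|/V}
\le e^J\prod_{p\in S_J}\sum_{\nu\in\mathbb Z}p^{-|\nu|/V}
=e^J\prod_{p\in S_J}\Big(1+\frac2{p^{1/V}-1}\Big).
$$
Now use $p^{1/V}-1\ge(\log p)/V$, compare with (17), and take logarithms. ∎

**The bound for all large $x$.** Let $J\to\infty$. Choose a prime $\ell\in[z,2z]$, where $z=\log J/(\log\log J)^2$. Then $\log\ell\sim\log\log J$ and $\ell^{2\ell+2}=J^{o(1)}$, so $V=J^{1+o(1)}$.

In Proposition 9, the left side is $(2+o(1))J\log\log J$, and each summand on the right is at most $(1+o(1))\log J$. Hence
$$
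|S_J|\ge(2+o(1))\frac{J\log\log J}{\log J}.
$$
There are only $O(J/\log J)$ primes up to $2J+1$. By (15), the same lower bound therefore holds for $\mathcal P(Y_J)$.

Given $x$, take the largest $J$ with $Y_J\le x$. Then $2J\sim\log x/\log\log x$ and $\log J\sim\log\log x$, so
$$
\mathcal P(x)\ge(1+o(1))\frac{\log x\,\log\log\log x}{(\log\log x)^2}.
$$

**The upper limit.** Now fix $\ell=11$, so that $\log(\ell^2/2)>4.1$ and $V\ll J\log J$. The primes $p\le2J+1$ contribute at most $(2+o(1))J$ to the sum in Proposition 9. Let $p_1<p_2<\cdots$ be the irregular primes, and put $s=\mathcal P(Y_J)$. By (15), for large $J$,
$$
J\le\sum_{j\le s}\log\Big(1+\frac{2V}{\log p_j}\Big). \tag{18}
$$

Suppose that $\mathcal P(x)=o(\log x/\log\log x)$. Then $s=o(J)$. Also $j\le\log p_j/\log\log p_j$ for large $j$, which implies $\log p_j\ge j\log j$. So $V/\log p_j\ll J/j$ for $j>\sqrt J$. Using $\log(1+v)\le\sqrt v$ for these $j$, the right side of (18) is
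$$
\ll\sqrt J\log J+\sum_{j\le s}\sqrt{J/j}\ll\sqrt J\log J+\sqrt{Js}=o(J).
$$
This contradicts (18) and completes the proof of Theorem 4. ∎
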